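\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\e{{\rm e}}
\newcommand\dd{\,{\rm d}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\Sone{{\mathbb S}^1}
\newcommand\cR{{\mathcal R}}
\newcommand\cV{{\mathcal V}}
\newcommand\cN{{\mathcal N}}
\newcommand\cK{{\mathcal K}}
\newcommand\haus{{\mathcal H}}
\newcommand\one{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Var}{Var}

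\begin{document}

\title[Sharp dissipation time-scales for Hamiltonian flows]{Sharp dissipation time-scales for two-dimensional Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b=\nabla^\perp H$ be an autonomous velocity field on a compact surface, stirring a scalar of diffusivity $\nu$. Bru\`e, Coti Zelati and Marconi proved that the enhanced dissipation rate is at most $O(\nu^{1/3})$ when $b\in C^0\cap W^{1,2}$. We prove this for every $b$ of bounded variation, possibly discontinuous and unbounded, as a consequence of an asymptotic formula. On the time-scale $\nu^{-1/3}$, the $k$-th angular harmonic of any $L^2$ datum carried by $\{b\ne0\}$ is damped by the factor $\exp(-k^2\sigma\nu t^3/3)$, where $\sigma$ is an explicit function of the streamline. If the surface is closed and $H\in C^4$, the bound improves to $O(\nu^{1/2})$, with no assumption on the critical points. For the cellular flow $H=\sin x_1\sin x_2$, we show that the dissipation time of data with zero streamline average is exactly of order $\nu^{-1/2}$.
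\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Passive scalars in Hamiltonian flows}

Throughout, $M$ is a smooth, compact, connected and oriented Riemannian surface, with or without boundary. The Hamiltonian $H$ is non-constant, locally constant on $\partial M$, and of class $BV_2(M)$, which means that $H\in W^{1,1}$ and $\nabla H\in BV$. Then $H$ is continuous, and $b=\nabla^\perp H$ lies in $L^2$ but need not be bounded. We study
\begin{equation}\label{AD}
\partial_t\rho^\nu+b\cdot\nabla\rho^\nu=\nu\Delta\rho^\nu,\qquad \rho^\nu(0)=\rho_0,\tag{A-D}
\end{equation}
with Neumann conditions on $\partial M$. Functions may be complex valued. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and product of $L^2$, and $B=b\cdot\nabla$.

The form $\ip{Bf}{g}$ is skew and extends boundedly to $H^1\times H^1$: subtract from $H$ a smooth function with the same boundary values and integrate by parts. Hence \eqref{AD} has a unique variational solution $\rho^\nu(t)=S_\nu(t)\rho_0$. It obeys the maximum principle and
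\begin{equation}\label{energy}
\|\rho^\nu(t)\|^2+2\nu\int_0^t\|\nabla\rho^\nu\|^2\dd s=\|\rho_0\|^2 .
\end{equation}
Our aim is to determine when this energy is lost, in the limit $\nu\to0$.

\subsection{Enhanced dissipation and the rapid phase}
Rhines and Young \cite{RY} predicted that a tracer is first averaged along streamlines, in a time of order $\nu^{-1/3}$, and then diffuses across them, in a time of order $\nu^{-1}$.

To describe this we need some notation. We show in Section \ref{s:bands} that, up to a null set, $\cR=\{b\neq0\}$ consists of countably many families of closed Lipschitz streamlines $\gamma_h\subset\{H=h\}$. In each family the period is the restriction of a $BV$ function of $h$. We can therefore define, almost everywhere on $\cR$,
\begin{equation}\label{sigma}
T=\int_{\gamma_h}\frac{\dd\haus^1}{|b|},\qquad \Omega=\frac{2\pi}T,\qquad
\sigma=\Big(\frac{{\rm d}\Omega}{{\rm d}h}\Big)^2\,\frac1T\int_{\gamma_h}|b|\dd\haus^1<\infty .
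\end{equation}
If $X$ is the flow of $b$ along these curves, the angular harmonics
\[
P_kf(z)=\frac1T\int_0^T\e^{-ik\Omega s}f(X(s,z))\dd s,\qquad k\in\ZZ,
\]
decompose $L^2(\cR)$ orthogonally. Elements of $L^2(\cR)$ are extended by zero to $M$. Each stagnation point is a streamline, so the functions with zero average on almost every streamline form the space $L^2_\perp=\bigoplus_{k\ne0}\Ran P_k$.

\begin{definition}
For $\kappa\in(0,1)$, the \emph{dissipation time} is
\[
t_\kappa(\nu)=\inf\{t\geq0:\ \|S_\nu(t)\rho_0\|\le\kappa\|\rho_0\|\text{ for all }\rho_0\in L^2_\perp\}.
\]
As in \cite{BCM}, $b$ is \emph{dissipation enhancing} at rate $\lambda(\nu)$ if $\lambda(\nu)/\nu\to\infty$ and, for some $A\ge1$ and all small $\nu$,
\begin{equation}\label{ED}
\|S_\nu(t)\rho_0\|\le A\e^{-\lambda(\nu)t}\|\rho_0\|\qquad\text{for all }t\ge0,\ \rho_0\in L^2_\perp .
\end{equation}
\end{definition}

Estimate \eqref{ED} implies $\lambda(\nu)\le\ln(A/\kappa)/t_\kappa(\nu)$, so lower bounds on $t_\kappa$ give upper bounds on $\lambda$.

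The qualitative theory goes back to \cite{CKRZ}, and sharp rates are known for shear flows \cite{BCZ,CG,Wei}. For general Hamiltonians, the main theorem of Bru\`e, Coti Zelati and Marconi \cite[Theorem 1]{BCM} gives $\lambda(\nu)\lesssim\nu^{1/3}$ when $H\in C^1\cap W^{2,p}$ and $p\ge2$. Outside this class, the general bounds we know of are the logarithmic ones for Sobolev fields \cite{BN,Seis}. For bounded $BV$ fields, the inviscid analogue is the bound $1/t$ on mixing of Bonicatto and Marconi \cite{BM}; see also \cite{Mar}. For regular fields, Vukadinovic \cite{Vuk} compared \eqref{AD} with an averaged equation, for a restricted class of data. Dolce, Johansson and Sorella \cite{DJS} treated $C^3$ Hamiltonians with a single critical point, and obtained convergence to the slow dynamics under an a priori assumption on the solution.

Our main result identifies both phases for $BV$ fields. Let $\cV=\{f\in H^1:Bf=0\}$. Let $-\bar\Delta$ be the self-adjoint operator on the $L^2$ closure of $\cV$ associated with the form $\|\nabla f\|^2$ on $\cV$. For smooth Morse Hamiltonians, $\bar\Delta$ is the averaged operator of Freidlin and Wentzell \cite{FW}.

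\begin{theorem}\label{t:main}
Let $H\in BV_2(M)$. For every $\rho_0\in L^2(\cR)$ and every $\tau_*>0$,
\begin{equation}\label{law}
\lim_{\nu\to0}\ \sup_{0\le t\le\tau_*\nu^{-1/3}}\Big\|\rho^\nu(t)-\sum_{k\in\ZZ}\e^{-ik\Omega t-k^2\sigma\nu t^3/3}P_k\rho_0\Big\|=0 .
\end{equation}
In particular, with $\sigma_*=\operatorname{ess\,inf}_\cR\sigma<\infty$,
\begin{equation}\label{third}
\liminf_{\nu\to0}\nu^{1/3}t_\kappa(\nu)\ge\Big(\frac{3\ln(1/\kappa)}{\sigma_*}\Big)^{1/3},
\qquad
\limsup_{\nu\to0}\frac{\lambda(\nu)}{\nu^{1/3}}\le(1+\ln A)\Big(\frac{\sigma_*}3\Big)^{1/3},
\end{equation}
the second bound holding whenever \eqref{ED} does. If $\sigma>0$ almost everywhere on $\cR$, then also
\begin{equation}\label{two}
\lim_{\nu\to0}\ \sup_{t\ge0}\Big\|\rho^\nu(t)-\e^{\nu t\bar\Delta}P_0\rho_0-\sum_{k\ne0}\e^{-ik\Omega t-k^2\sigma\nu t^3/3}P_k\rho_0\Big\|=0 .
\end{equation}
\end{theorem}

Thus both continuity and the condition $p\geq2$ can be removed from \cite[Theorem 1]{BCM}. We add three comments.
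\begin{itemize}
\item The proof in \cite{BCM} exhibits data that do not decay too fast. Formula \eqref{law} gives the limiting energy of every datum in $L^2(\cR)$. Such a cubic exponential law is classical for the Couette flow, and was derived formally for closed streamlines in \cite{RY}. We do not obtain a rate of convergence.
\item A full derivative of $b$ is needed. For every $\alpha<1$ there are $C^\alpha$ shear flows with rate $\nu^\gamma$ for some $\gamma<1/3$ \cite{Wei,CCW}. Hence $BV$ cannot be replaced by any $W^{s,p}$ with $s<1$.
\item The rate $\nu^{1/3}$ is attained by the Couette flow in a channel. By \eqref{third}, it can be attained only if $\sigma$ is bounded away from zero.
\end{itemize}

The argument of \cite{BCM} uses an open invariant set on which $|b|$ is bounded below and the $H^1$ norm of inviscid solutions grows linearly. In our class, zeros and jumps of $b$ may accumulate on every streamline, and inviscid solutions need not belong to $H^1$. We construct instead approximate eigenfunctions of $B$, and use them as test functions. The main observation is that, within $\eps$ of a large set of levels, the flow fails to move forward only on a set of area $o(\eps)$. With $\eps=\nu^{1/3}$, this is exactly the accuracy required.

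\subsection{Closed surfaces}
The convergence in \eqref{law} is not uniform in the datum, and concentrated data may survive longer. In \cite[Theorem 2]{BCM} this is shown near a non-degenerate elliptic point, under a hypothesis on the period. On a closed surface it happens for every smooth Hamiltonian.

\begin{theorem}\label{t:closed}
Let $\partial M=\emptyset$ and $H\in C^4(M)$. There is $c=c(H)>0$ such that $t_\kappa(\nu)\ge c(1-\kappa)^2\nu^{-1/2}$ for every $\kappa\in(0,1)$ and all sufficiently small $\nu$. In particular, \eqref{ED} forces $\lambda(\nu)\lesssim\nu^{1/2}$.
\end{theorem}

The exponent is attained by the shear flow $(\sin x_2,0)$ on $\TT^2$ \cite{BCZ,Wei}. The Couette flow shows that a boundary cannot be allowed.

\subsection{The cellular flow}
For $H=\sin x_1\sin x_2$, the bounds $\nu^{6/7+\eps}\lesssim\lambda(\nu)\lesssim\nu^{1/2}$ are stated in \cite[Theorem 3]{BCM}. The gap comes from the hyperbolic points, which are excluded in \cite{DJS} and in the sharp inviscid estimates of \cite{HLZ}. The rate $\nu^{1/2}$ was found for the averaged model in \cite{Vuk}. We determine the time-scale for \eqref{AD} itself.

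\begin{theorem}\label{t:cell}
Let $H=\sin x_1\sin x_2$ on $\TT^2$. For every $\kappa\in(0,1)$ there are $c_\kappa,C_\kappa>0$ such that, for all sufficiently small $\nu$,
\[
c_\kappa\nu^{-1/2}\le t_\kappa(\nu)\le C_\kappa\nu^{-1/2}.
\]
\end{theorem}

This estimate cannot be iterated, because diffusion does not preserve $L^2_\perp$, as pointed out in \cite{DJS}. In fact, Appendix \ref{s:app} shows that \eqref{ED} fails for the cellular flow at every rate $\lambda(\nu)\gg\nu$. The lower bound quoted above therefore cannot hold in the all-time sense \eqref{ED}. For the dissipation time, Theorem \ref{t:cell} replaces the exponent $6/7+\eps$ by the optimal $1/2$.

\section{Approximate eigenfunctions for the transport operator}\label{s:bands}

All the geometric information needed for Theorem \ref{t:main} is contained in the following statement.

\begin{proposition}\label{p:key}
Let $H\in BV_2(M)$. Up to a null set, $\cR$ is a countable union of sets $\Gamma=\bigcup_{h\in K}\gamma_h$, with $K\subset\RR$ compact and $\gamma_h$ a closed Lipschitz curve which is a component of $\{H=h\}$. Each $\Gamma$ has the following properties.
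\begin{enumerate}
\item[(i)] There are an angle $\theta:\Gamma\to\RR/2\pi\ZZ$ and a Lipschitz function $\omega:\RR\to\RR$, positive on $K$, such that $(\theta,H)$ identifies $\Gamma$ with $(\RR/2\pi\ZZ)\times K$ up to null sets. The area becomes ${\rm d}\theta\dd h/\omega(h)$ and the flow becomes $\dot\theta=\omega(h)$. On $\Gamma$, the function $\sigma$ is bounded and equals the $\theta$-average of $|\nabla(\omega(H))|^2$.
\item[(ii)] Let $k\in\ZZ$, $a\in L^\infty(K)$ and $\phi=\one_\Gamma\,a(H)\e^{ik\theta}$. There are uniformly bounded $\phi_\eps\in H^1(M)$ such that, as $\eps\to0$,
\begin{equation}\label{quasi}
\|\phi_\eps-\phi\|\to0,\qquad \eps\|\nabla\phi_\eps\|\to0,\qquad \eps^{-1}\|(B-ik\omega(H))\phi_\eps\|_{L^1}\to0 .
\end{equation}
If $k=0$, then $\phi_\eps\in\cV$.
\end{enumerate}
\end{proposition}

We use standard properties of $BV$ functions \cite{AFP}, and two results of Bourgain, Korobkov and Kristensen \cite[Theorem 2.1, Lemmas 3.2 and 5.3]{BKK}. Both pass to $M$ through charts. Here $\haus^1_\infty$ is the Hausdorff content.
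\begin{enumerate}
\item[(B1)] For every $\eps>0$ there is $\delta>0$ such that $\haus^1_\infty(E)<\delta$ implies $|H(E)|<\eps$.
\item[(B2)] For almost every $h$ and every $z\in\{H=h\}$, one of the following holds. Either $\nabla H$ has a non-zero approximate limit at $z$, or it has approximate limits from the two sides of a line through $z$, and these have the same non-zero component along the line.
\end{enumerate}
We also record that, for Borel $F\ge0$,
\begin{equation}\label{push}
\int_MF(H)|\nabla H|^2\le C\int_\RR F .
\end{equation}
Indeed, if $F\in C_c(\RR)$ and $\Psi(h)=\int_{-\infty}^hF$, the left side is $\int\nabla(\Psi(H))\cdot\nabla H\le C\|\Psi\|_{L^\infty}\|\nabla H\|_{BV}$.

\subsection{Construction of invariant bands}

\begin{definition}
A \emph{band} is a set $\Gamma=U\cap H^{-1}(K)$ of the following kind. The set $U$ is a closed annulus with smooth coordinates $(x,y)\in\Sone\times[0,l]$, where $\Sone=\RR/\ZZ$, in which the area is ${\rm d}x\dd y$ and $B=H_y\partial_x-H_x\partial_y$. The set $K$ is compact and lies in the interior of a compact interval $I$. Moreover, there are $c>0$ and discs $D_i$ of radii $r_i$, with $\sum r_i<\infty$, such that
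\begin{enumerate}
\item[(a)] $H(x,0)<\min I$ and $H(x,l)>\max I$ for all $x$;
\item[(b)] $u:=H_y\ge c$ almost everywhere in $U\setminus\bigcup D_i$;
\item[(c)] $\dist(H(D_i),K)\ge r_i$ for all $i$;
\item[(d)] for $h\in K$, the set $\gamma_h=U\cap\{H=h\}$ is a Lipschitz graph over $\Sone$.
\end{enumerate}
\end{definition}

The discs come from a form of the quasi-semicontinuity of $BV$ functions \cite{CDLP}, whose short proof we include.

\begin{lemma}\label{l:open}
Let $E\subset M$ have finite perimeter and let $\delta>0$. There is a set $O$ with $\haus^1_\infty(O)<\delta$ such that every interior point of $M$ at which $E$ has density zero has a neighborhood $W$ with $|(E\cap W)\setminus O|=0$.
\end{lemma}

\begin{proof}
Using countably many charts, we may work in $\RR^2$. The measure $\mu=|D\one_E|$ is concentrated on points of density $1/2$. Choose a compact set $F$ of such points with $\mu(F^c)$ small. Let $O$ be the union of the discs $D$ which miss $F$ and satisfy $|E\cap D|=|D|/2$. By the relative isoperimetric inequality, the radius of such a disc is at most $C\mu(D)$. Vitali's covering lemma gives $\haus^1_\infty(O)\le C\mu(F^c)$.

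If $E$ has density zero at $z$, choose $r$ such that $D_{2r}(z)$ misses $F$ and $|E\cap D_{2r}(z)|<\pi r^2/2$. If $z'\in D_r(z)$ is a point of density one of $E$, then by continuity $E$ fills exactly half of $D_s(z')$ for some $s<r$. Thus $z'\in O$.
\end{proof}

\begin{lemma}\label{l:bands}
Up to a null set, $\cR$ is a countable union of bands.
\end{lemma}

\begin{proof}
\emph{Step 1: the excluded levels.} Let $(V_j)$ be a sequence of smooth vector fields which is dense in $C^0$. By the coarea formula, $E_j=\{V_jH-|\nabla H|<t_j\}$ has finite perimeter for some $t_j\in(1,2)$. Apply Lemma \ref{l:open} to $E_j$ with $2^{-j}\delta$. Cover all the resulting sets by discs $D_i$ with $\sum r_i\le C\delta$, and put $O=\bigcup D_i$.

Let $\cN\subset\RR$ be an open set containing the $r_i$-neighborhood of each interval $H(D_i)$, the exceptional levels in (B2), the set $H(\partial M)$, and the countably many local extreme values of $H$. The union of these neighborhoods has measure at most $|H(O)|+2\sum r_i$. By (B1), we can make $|\cN|$ arbitrarily small. The Borel--Cantelli lemma and the continuity of $H$ give the following.
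\begin{enumerate}
\item[($*$)] In a chart, almost every line of a given direction meets only finitely many $D_i$. On such a line, every point at which $H\notin\cN$ lies in an open segment disjoint from $O$.
\end{enumerate}

\emph{Step 2: a transversal field.} Fix $h_0\in H(M)\setminus\cN$. By (B2), at each point of $\{H=h_0\}$ some $E_j$ has density zero. By Lemma \ref{l:open} and a partition of unity, there are a neighborhood $W$ of this level and a smooth field $V$ such that
\begin{equation}\label{trans}
VH\ge1+|\nabla H|\qquad\text{almost everywhere in }W\setminus O .
\end{equation}
The function $H-h_0$ takes both signs near each of its zeros. By ($*$), $O$ therefore has full measure in no neighborhood of a zero. Hence $|V|\ge1$ on $\{H=h_0\}$, and we shrink $W$ so that $V\ne0$ in $W$.

\emph{Step 3: levels are graphs.} Take a flow box in $W$ in which $V=\partial_y$. For small $\beta>0$, \eqref{trans} shows that the derivatives of $H$ along $e_\pm=(\pm\beta,1)$ are at least $1$ almost everywhere outside $O$. Let $h\notin\cN$. By ($*$), on almost every line of direction $e_\pm$ the function $H$ is strictly increasing near each point where $H=h$. On such a line, once $H$ exceeds $h$ it stays above $h$.

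Let $p,q$ lie in a smaller box, with $q-p$ in the open cone spanned by $e_\pm$. We claim that $H(p)\ge h$ implies $H(q)>h$. Otherwise, since $h$ is not a local extreme value, a small perturbation of $p,q$ gives $H(p)>h>H(q)$. After a further perturbation, $p$ is joined to $q$ by two segments of the lines just described, which is a contradiction. By the claim, $\{H=h\}$ is locally a Lipschitz graph over $x$, with $H<h$ below it and $H>h$ above it.

\emph{Step 4: the annuli.} The level $\{H=h_0\}$ thus consists of finitely many closed curves. The trajectories of $V$ through one of them, for small times $|s|<s_0$, fill an open annulus in $W$ on which $H-h_0$ has the sign of $s$. Flow boxes make the set of these arcs a smooth circle. Gluing local smooth sections with a partition of unity on this circle, we obtain a smooth section in $\{s<0\}$ and one in $\{s>0\}$.

The region $U$ between the sections has coordinates $(x',y')\in\Sone\times[0,1]$ in which $\partial_{y'}$ is a positive multiple of $V$. Write the area as $J\dd x'\dd y'$, and set
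\[
l=|U|,\qquad \bar J=\int_0^1J\dd y',\qquad x=\frac1l\int_0^{x'}\bar J,\qquad y=\frac l{\bar J}\int_0^{y'}J .
\]
After reversing $x$ if necessary, these are the required coordinates, and (b) follows from \eqref{trans}. Choose an interval $I$ around $h_0$ so small that (a) holds for each annulus and the annuli cover $H^{-1}(I)$. Let $K=I'\setminus\cN$, where $I'$ is a compact neighborhood of $h_0$ in the interior of $I$. Then (c) holds by construction, and (d) by Step 3.

By compactness, $H^{-1}(\RR\setminus\cN)$ is a finite union of bands. Let $|\cN|\to0$ along a sequence. The resulting bands cover $M$ except for the preimage of a null set, on which $\nabla H=0$ almost everywhere. On the bands, $b\ne0$ almost everywhere by (b) and (c).
\end{proof}

\subsection{Action-angle coordinates for $BV$ fields}
Fix a band. For almost every $x$, the function $H(x,\cdot)$ is Lipschitz and its derivative $u(x,\cdot)$ has bounded variation. We take the left-continuous representative. The function $v(x)=\sup|u(x,\cdot)|+\Var u(x,\cdot)$ is integrable. For all $h\in I$, and not only for $h\in K$, define
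\[
Y(x,h)=\min\{y:H(x,y)=h\},\qquad m(x,h)=\frac1{\max\{c,u(x,Y(x,h))\}} .
\]
By (a), $Y(x,\cdot)$ is increasing. Hence
\begin{equation}\label{m}
\frac1{\max\{c,v(x)\}}\le m(x,h)\le\frac1c,\qquad \Var m(x,\cdot)\le\frac{v(x)}{c^2}.
\end{equation}
It follows that $T(h)=\int_0^1m(x,h)\dd x$ and $\Omega=2\pi/T$ are bounded and have bounded variation on $I$. Let
\[
G=\{(x,y)\in U:\ H(x,y)\in I,\ y=Y(x,H(x,y)),\ u(x,y)\ge c\}.
\]
The map $(x,y)\mapsto(x,H)$ is injective on $G$. The area formula on each fiber $\{x\}\times[0,l]$ gives
\begin{equation}\label{cov}
u\,m(x,H)=1,\qquad {\rm d}x\dd y=m\dd x\dd h\qquad\text{on }G .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:key}(i)]
By (b), (d) and ($*$), on almost every fiber $\Gamma$ is contained in $G$, and $H$ maps it bijectively onto $K$. So, for almost every $h\in K$, the motion along $\gamma_h$ is $\dot x=1/m(x,h)$, and $T(h)$ is its period. The angle
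\[
\theta=\Omega(h)\int_0^xm(x',h)\dd x'
\]
satisfies $\dot\theta=\Omega(h)$, and the area is ${\rm d}\theta\dd h/\Omega(h)$.

Since $\Omega$ is bounded and differentiable almost everywhere, the compact sets
\[
\{h\in K:\ |\Omega(h)-\Omega(h')|\le n|h-h'|\text{ for all }h'\in I\},\qquad n\ge1,
\]
exhaust $K$ up to a null set. We replace $K$ by each of them in turn, and let $\omega$ be a Lipschitz extension of $\Omega|_K$. Then
\begin{equation}\label{omega}
|\Omega(h)-\omega(h)|\le C\dist(h,K),\qquad h\in I,
\end{equation}
and $\omega'=\Omega'$ almost everywhere on $K$. The $\theta$-average of $\omega'(H)^2|b|^2$ is thus the function $\sigma$ in \eqref{sigma}, and it is bounded by \eqref{push}. If two bands overlap, their periods agree at almost every level of the overlap, and so do the derivatives of the periods. Hence $\sigma$ does not depend on the band.
\end{proof}

\subsection{Regularization of the angle}
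For small $\eps$, set $K_\eps=\{h:\dist(h,K)<\eps\}\subset I$ and $\Gamma_\eps=U\cap H^{-1}(K_\eps)$. The levels in $K_\eps\setminus K$ may contain stagnation points and small eddies. The next lemma shows that these are negligible.

\begin{lemma}\label{l:bad}
As $\eps\to0$, we have $\int_{\Gamma_\eps\setminus G}(1+|u|)=o(\eps)$.
\end{lemma}

\begin{proof}
By (b) and (c), the set $Z_\eps=\Gamma_\eps\cap\{u<c\}$ is covered, up to a null set, by the discs with $r_i<\eps$. Therefore
\[
|Z_\eps|\le C\eps\sum_{r_i<\eps}r_i=o(\eps).
\]
The set $\Xi_\eps$ of those $x$ whose fiber meets one of these discs has measure $o(1)$.

On almost every fiber, $\{u<-1\}$ is covered by at most $1+v(x)$ intervals on which $u<0$. In the interior of each of them $H$ decreases, so it omits $K$ by (a) and (d). Its range there meets $K_\eps$ in measure at most $2\eps$. Consequently
\[
\int_{Z_\eps}|u|\le(1+c)|Z_\eps|+2\eps\int_{\Xi_\eps}(1+v)\dd x=o(\eps).
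\]

It remains to treat $\Gamma_\eps\setminus(G\cup Z_\eps)$, where $u\ge c$. On almost every fiber, the integral of $u$ over $\Gamma_\eps$ equals $|K_\eps|$, by (a). By the area formula, so does the integral of $|u|$ over $Y(x,K_\eps)$. The latter set lies in $(G\cap\Gamma_\eps)\cup Z_\eps$. Subtracting and integrating in $x$, we get
\[
\int_{\Gamma_\eps\setminus(G\cup Z_\eps)}u\le2\int_{Z_\eps}|u|=o(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}(ii)]
Extend $a$ by zero, and let $a_\eps$ be its mollification at scale $\eps$, supported in $K_\eps$. Then $a_\eps\to a$ and $\eps a_\eps'\to0$ in $L^2(\RR)$. Let $m_\eta$ be the mollification of $m$ in $h$ at the finer scale $\eta=\eps^{3/2}$. It is defined on a fixed interval $I_0\subset I$ containing $K_\eps$. Put
\[
\Omega_\eta(h)=\frac{2\pi}{\int_0^1m_\eta(x,h)\dd x},\qquad
\Theta_\eta(x,h)=\Omega_\eta(h)\int_0^xm_\eta(x',h)\dd x',\qquad
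\phi_\eps=\one_U\,a_\eps(H)\e^{ik\Theta_\eta(x,H)} .
\]
The function $\e^{i\Theta_\eta}$ is periodic in $x$, Lipschitz, and smooth in $h$. Since $a_\eps(H)$ vanishes near $\partial U$, we have $\phi_\eps\in H^1(M)$. By \eqref{m},
\begin{equation}\label{moll}
\|m_\eta-m\|_{L^1(\Sone\times I_0)}+\|\Omega_\eta-\Omega\|_{L^1(I_0)}\le C\eta .
\end{equation}
Hence $\phi_\eps\to\phi$ in measure on $\Gamma$. As $|\Gamma_\eps\setminus\Gamma|\to0$, the first limit in \eqref{quasi} follows.

Next, $|\partial_x\Theta_\eta|\le C$ and $|\partial_h\Theta_\eta|\le Cq(h)$, where $q=\int_0^1|\partial_hm_\eta|\dd x$. By \eqref{m}, $\int_{I_0}q\le C$ and $q\le C/\eta$. Thus \eqref{push} gives
\[
\|\nabla\phi_\eps\|^2\le C\Big(1+\int|a_\eps'|^2+\int_{I_0}q^2\Big)=o(\eps^{-2}).
\]

Finally, $B\phi_\eps=ik\,u\,\Omega_\eta(H)m_\eta(x,H)\phi_\eps$, which vanishes if $k=0$. We use Lemma \ref{l:bad} outside $G$, and \eqref{cov}, \eqref{omega} and \eqref{moll} on $G$, to obtain
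\begin{align*}
\|(B-ik\omega(H))\phi_\eps\|_{L^1}&\le o(\eps)+C\int_{K_\eps}\int_0^1|\Omega_\eta m_\eta-\omega m|\dd x\dd h\\
&\le o(\eps)+C\eta+C\eps|K_\eps\setminus K|=o(\eps).\qedhere
\end{align*}
\end{proof}

\section{The two phases, and the role of the fastest orbit}

This section contains the proofs of Theorems \ref{t:main} and \ref{t:closed}.

\subsection{The rapid phase}
We remove the inviscid oscillation, identify the weak limit, and then use the energy identity to obtain strong convergence.

\begin{proof}[Proof of \eqref{law} and \eqref{third}]
Both terms in \eqref{law} are linear contractions applied to $\rho_0$. By density, we may assume that $\rho_0=\one_\Gamma\,a_0(H)\e^{ik\theta}$, with $\Gamma$ as in Proposition \ref{p:key} and $a_0$ bounded. Let $\eps=\nu^{1/3}$, $\tau=\eps t$ and $\Phi=k\omega(H)\in\cV\cap L^\infty$. Define
\[
g(\tau)=\e^{it\Phi}\rho^\nu(t),\qquad J(\tau)=\eps\e^{it\Phi}\nabla\rho^\nu(t)=\eps\nabla g-i\tau g\nabla\Phi .
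\]
The function $g$ is bounded uniformly in $\eps$, and \eqref{energy} becomes
\begin{equation}\label{eng}
\|g(\tau)\|^2+2\int_0^\tau\|J\|^2\dd s=\|\rho_0\|^2 .
\end{equation}
For $\psi\in H^1\cap L^\infty$, testing \eqref{AD} with $\e^{-it\Phi}\psi$ gives
\begin{equation}\label{weak}
\ip{g(\tau)}\psi-\ip{\rho_0}\psi=\int_0^\tau\Big[\frac1\eps\ip g{(B-i\Phi)\psi}-\ip J{\eps\nabla\psi-is\psi\nabla\Phi}\Big]\dd s .
\end{equation}
Every sequence $\eps\to0$ has a subsequence along which, on $(0,\tau_*)\times M$, we have $g\rightharpoonup g_0$ weakly-$*$ in $L^\infty$ and $J\rightharpoonup J_0$ in $L^2$. Since $\eps\nabla g\to0$ in distributions, $J_0=-i\tau g_0\nabla\Phi$.

Let $\phi=\one_\Gamma\,a(H)\e^{ij\theta}$ with $a$ bounded, and take $\psi=\phi_\eps$. By dominated convergence, $\phi_\eps\nabla\Phi\to\phi\nabla\Phi$ in $L^2$. If $j\ne k$, we multiply \eqref{weak} by $\eps$ and use \eqref{quasi} to get $\int_0^\tau\ip{g_0}{\omega(H)\phi}\dd s=0$. Hence, on $\Gamma$, the limit $g_0$ has the form $\alpha(\tau,H)\e^{ik\theta}$.

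If $j=k$, the first term on the right of \eqref{weak} tends to zero, by \eqref{quasi} and the boundedness of $g$. The integrals of the second term are equicontinuous in $\tau$. So, uniformly on $[0,\tau_*]$,
\begin{equation}\label{lim}
\ip{g(\tau)}\phi\to\ip{\rho_0}\phi-\int_0^\tau s^2\ip{g_0}{|\nabla\Phi|^2\phi}\dd s .
\end{equation}
The product $g_0\bar\phi$ does not depend on $\theta$, so $|\nabla\Phi|^2$ may be replaced by its average $k^2\sigma$. Thus $\alpha=a_0-\int_0^\tau s^2k^2\sigma\alpha\dd s$. It follows that, on $\Gamma$, the pair $(g_0,J_0)$ coincides with
\[
g_*=\e^{-k^2\sigma\tau^3/3}\rho_0,\qquad J_*=-i\tau g_*\nabla\Phi .
\]
This pair vanishes outside $\Gamma$ and also satisfies \eqref{eng}. Therefore
\begin{equation}\label{polar}
\|g(\tau)-g_*(\tau)\|^2+2\int_0^\tau\|J-J_*\|^2\dd s
=2\|\rho_0\|^2-2\operatorname{Re}\Big[\ip{g(\tau)}{g_*(\tau)}+2\int_0^\tau\ip J{J_*}\dd s\Big].
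\end{equation}
The functions $g_*(\tau)$, $\tau\le\tau_*$, are admissible in \eqref{lim} and form a compact subset of $L^2$. Hence the bracket converges to $\|\rho_0\|^2$ uniformly in $\tau$. This proves \eqref{law}.

Suppose now that $\e^{-\sigma_*\tau^3/3}>\kappa$. Choose $0\neq\rho_0\in\Ran P_1$ carried by the streamlines on which $\sigma$ is sufficiently close to $\sigma_*$. By \eqref{law}, $\|\rho^\nu(\tau\nu^{-1/3})\|>\kappa\|\rho_0\|$ for small $\nu$, so $t_\kappa\ge\tau\nu^{-1/3}$. This is the first bound in \eqref{third}. The second follows by taking $\kappa=1/\e$.
\end{proof}

\subsection{The slow phase}
Here we use the usual compactness argument for a large drift; compare \cite{BHN}.

\begin{proof}[Proof of \eqref{two}]
Let first $\rho_0\in L^2_\perp$. Since $\sigma>0$, the norm of the sum in \eqref{law} is a function of $\nu t^3$ which decreases to zero. As $\|\rho^\nu(t)\|$ is non-increasing, \eqref{law} implies \eqref{two}.

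By Proposition \ref{p:key}(ii), $\Ran P_0$ lies in the $L^2$ closure of $\cV$, and $\bar\Delta$ has compact resolvent. It thus suffices to take $f$ with $-\bar\Delta f=\mu f$, and to show that $w(s)=S_\nu(s/\nu)f$ converges to $w_*(s)=\e^{-\mu s}f$ uniformly in $s\ge0$.

By \eqref{energy}, along subsequences $w\rightharpoonup w_0$ in $L^2(0,s_*;H^1)$ for every $s_*$. The equation $Bw=\nu(\Delta w-\partial_sw)$ shows that $w_0(s)\in\cV$ for almost every $s$. Testing with $f$, we find
\[
\ip{w(s)}f=\|f\|^2-\int_0^s\ip{\nabla w}{\nabla f}\ \longrightarrow\ \|f\|^2-\mu\int_0^s\ip{w_0}f
\]
locally uniformly. Hence $\ip{w_0}f=\e^{-\mu s}\|f\|^2$. Identity \eqref{polar}, applied to $(w,\nabla w)$ and $(w_*,\nabla w_*)$, now gives $w\to w_*$ in $L^2$, locally uniformly in $s$. If $\mu>0$, the convergence is uniform because $\|w(s)\|$ is non-increasing. If $\mu=0$, then $f$ is constant and $w=f$.
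\end{proof}

\subsection{Upper bounds on closed surfaces}

\begin{lemma}\label{l:fast}
Let $\partial M=\emptyset$ and $H\in C^4$. Either there is a non-constant closed orbit $\gamma_{h_0}$ with $T'(h_0)=0$, or $b$ has a zero at which $Db$ has eigenvalues $\pm i\omega_0$ with $\omega_0>0$.
\end{lemma}

\begin{proof}
Let $T_*$ be the infimum of the periods of the non-constant closed orbits. Choose points $z_n\to z$ on such orbits, with periods $T_n\to T_*$.

If $b(z)\ne0$, a flow box shows that $T_*>0$, and $X(T_*,z)=z$. So the orbit of $z$ is closed and has period $T_*$. It has closed level curves on both sides, whose period is a $C^2$ function of $h$ with a minimum at $h_0=H(z)$.

If $b(z)=0$, the orbits shrink to $z$ by Gronwall's inequality. In a chart, let $v_n(s)$ be $b(X(sT_n,z_n))$ divided by its maximal modulus. It is $1$-periodic, has mean zero, and solves $v_n'=T_nDb(X(sT_n,z_n))v_n$. A subsequence converges to a non-zero $1$-periodic solution of $v'=T_*Db(z)v$ with mean zero. Taking Fourier coefficients, we see that $T_*Db(z)$ has an eigenvalue in $2\pi i\ZZ\setminus\{0\}$.
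\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}]
Let $\delta=\nu^{1/4}$. We first construct $f\in C^1(M)$ such that, for a fixed $\omega_0>0$,
\begin{equation}\label{qm}
\|f\|=1,\qquad\|\nabla f\|\le C\delta^{-1},\qquad\|(B-i\omega_0)f\|\le C\delta^2 .
\end{equation}
Let $\chi\in C_c^\infty(\RR)$ equal $1$ near $0$. In the first case of Lemma \ref{l:fast}, take a $C^1$ angle $\theta$ near the orbit and normalize $\chi((H-h_0)/\delta)\e^{i\theta}$. Then \eqref{qm} holds with $\omega_0=\Omega(h_0)$, because $\Omega(h)-\omega_0=O((h-h_0)^2)$.

In the second case there is a complex coordinate $w$ with $Bw=i\omega_0w+\sum_{j+l=2}c_{jl}w^j\bar w^l+O(|w|^3)$. The first step of the Poincar\'e normal form,
\[
\zeta=w-\sum_{j+l=2}\frac{c_{jl}}{i\omega_0(j-l-1)}w^j\bar w^l,
\]
gives $B\zeta=i\omega_0\zeta+O(|\zeta|^3)$ and $B|\zeta|^2=O(|\zeta|^4)$. Normalizing $\zeta\chi(|\zeta|^2/\delta^2)$, we again obtain \eqref{qm}.

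An energy estimate for the difference, as in \cite{BCM}, yields
\[
\frac{\rm d}{{\rm d}t}\|S_\nu(t)f-\e^{-i\omega_0t}f\|^2\le\frac\nu2\|\nabla f\|^2+4\|(B-i\omega_0)f\|\le C\delta^2 .
\]
Write $f=\rho_0+f_0$, with $\rho_0\in L^2_\perp$ and $f_0\perp L^2_\perp$. The function $f_0$ is invariant under the flow, so $\ip{Bf}{f_0}=0$, and \eqref{qm} gives $\|f_0\|\le C\delta^2$. Hence $\|S_\nu(t)\rho_0\|\ge1-C\delta\sqrt t-C\delta^2$, while $\|\rho_0\|\le1$. The theorem follows.
\end{proof}

\section{Dissipation time of the cellular flow}

Let now $H=\sin x_1\sin x_2$ on $\TT^2$, $h=|H|$ and $L=B-\nu\Delta$. The lower bound in Theorem \ref{t:cell} is a case of Theorem \ref{t:closed}. For the upper bound, we show that approximate eigenfunctions of $L$ with imaginary eigenvalue are close to first integrals.

\subsection{Estimates on the flow and on streamline averages}
The four cells are symmetric, so we describe $(0,\pi)^2$. The period is the elliptic integral $T(h)=4\int_0^{\pi/2}(1-(1-h^2)\sin^2s)^{-1/2}\dd s$, which is smooth on $(0,1]$. By \cite[Section 4]{BCM},
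\begin{equation}\label{cellT}
T\sim1+\ln(1/h),\qquad -T'\sim1/h,\qquad h(1-h)\lesssim|b|^2\lesssim1-h .
\end{equation}
Moreover, $|b|$ is comparable to the distance from the critical points. The maps $R_\alpha(z)=X(\alpha T(h),z)$ are smooth in the open cell. They preserve $h$ and the area, and $R_1$ is the identity.

\begin{lemma}\label{l:R}
For $|\alpha|\le1$ we have $|DR_\alpha|\lesssim1/h$.
\end{lemma}

\begin{proof}
By \eqref{cellT}, it suffices to bound $DX(s,\cdot)$ for $|s|\le T$. For $h\ge1/2$ we use Gronwall's inequality. For $h\le1/2$, let $n=\nabla H/|b|^2$. The bracket $[b,n]$ annihilates $H$ and has size $O(1/|b|)$, so it equals $O(|b|^{-2})\,b$. Thus $DX\,b=b\circ X$ and $DX\,n=n\circ X+\beta\,b\circ X$, where
\[
|\beta|\lesssim\int_{\gamma_h}|b|^{-3}\dd\haus^1\lesssim\int_{\sqrt h}^1s^{-3}\dd s\lesssim1/h .
\]
The claim follows from $\sqrt h\lesssim|b|\lesssim1$.
\end{proof}

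The average $P_0$ is dominated by the slow passage near the saddles, which is unsuitable for gradient estimates. We use instead
\[
\Pi f=\frac{P_0(|b|^2f)}{P_0(|b|^2)} .
\]
Since $\Delta H=-2H$, we have $\Lambda(h):=\int_{\gamma_h}|b|\dd\haus^1=2\int_{\{H>h\}}H\sim1-h$, where the last integral is taken in the cell. Note that $P_0(|b|^2)=\Lambda/T$.

\begin{lemma}\label{l:Pi}
Let $f$ be smooth, and write $\Pi f=a(h)$ in a cell. Then
\[
|\Pi f|^2\lesssim T\,P_0(|f|^2),\qquad\int_0^1|a|^2\Lambda\dd h\lesssim\|f\|^2,\qquad
\int_{\rm cell}|\nabla\Pi f|^2=\int_0^1|a'|^2\Lambda\dd h\lesssim\|\nabla f\|^2 .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from Jensen's inequality on each streamline, and need no smoothness. For the third, differentiate $a\Lambda=-\int_{\{H>h\}}\operatorname{div}(f\nabla H)$. With ${\rm d}t={\rm d}\haus^1/|b|$, this gives
\[
\Lambda a'=\int_{\gamma_h}\big(\nabla f\cdot\nabla H-2h(f-a)\big)\dd t .
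\]
On $\gamma_h$ we have $|f-a|\le\int_{\gamma_h}|\nabla f||b|\dd t$, and $hT\lesssim1$. By Cauchy--Schwarz, $\Lambda^2|a'|^2\lesssim\Lambda\int_{\gamma_h}|\nabla f|^2\dd t$. We divide by $\Lambda$ and integrate in $h$.
\end{proof}

\subsection{Approximate eigenfunctions}
As in the resolvent estimates of \cite{Wei,CG,DJS}, we use a Poincar\'e inequality near the resonant streamlines and a multiplier away from them. To reach the separatrices, we apply the multiplier after integrating over a full period.

\begin{proposition}\label{p:res}
Along a sequence $\nu\to0$, let $f=f_\nu$ be smooth and let $\xi=\xi_\nu\in\RR$. If $\|f\|=1$ and $\|(L-i\xi)f\|=o(\nu^{1/2})$, then $\|f-\Pi f\|\to0$.
\end{proposition}

\begin{proof}
Set $\delta=\nu^{1/4}$, $\ell=\ln(1/\delta)$, $\eta=\delta^{7/4}$ and $g=(L-i\xi)f$. The real and imaginary parts of $\ip gf$ give
\begin{equation}\label{small}
\|g\|=o(\delta^2),\qquad\delta\|\nabla f\|\to0,\qquad\delta\xi\to0 .
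\end{equation}
Fix $N$, and suppose that $|E\cap Q|\le\beta|Q|$ for every axis-parallel square $Q$ of side $N\delta$. The Poincar\'e inequality on these squares gives
\begin{equation}\label{thin}
\int_E|f|^2\lesssim\beta+N^2\delta^2\|\nabla f\|^2=\beta+o(1).
\end{equation}
Let $\Sigma$ be the union of the lines $\{H=0\}$ and the centers of the cells. Since $N$ is arbitrary, \eqref{thin} implies
\begin{equation}\label{strip}
\int_{\{\dist(\cdot,\Sigma)\le C\delta\}}|f|^2\to0\qquad\text{for every fixed }C .
\end{equation}

\emph{Step 1: there is no mass in $\{h\le2\eta\}$.} For real Lipschitz $\psi$, the real part of $\ip g{\psi f}$ and \eqref{small} give
\begin{equation}\label{inv}
\Big|\int(B\psi)|f|^2\Big|\lesssim\delta^2\big(\|\psi\|_{L^\infty}+\delta\|\nabla\psi\|_{L^\infty}\big).
\end{equation}
Consider the saddle at the origin. Let $\psi$ be a cutoff equal to $1$ for $|x|\le\delta^{3/4}$ and to $0$ for $|x|\ge2\delta^{3/4}$. Put $\psi_s=\psi\circ X(-s,\cdot)$ for $0\le s\le\ell/4$. The symmetric part of $Db$ has norm at most $1$, so $|DX(\pm s,\cdot)|\le\delta^{-1/4}$. Hence $|\nabla\psi_s|\lesssim1/\delta$, and $\psi_s$ is supported in $\{|x|\le2\delta^{1/2}\}$. There $\dot x_1=-x_1(1+O(\delta))$, so $\psi_{\ell/4}$ is supported in $\{|x_1|\le C\delta\}$.

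Since $\partial_s\psi_s=-B\psi_s$, estimates \eqref{inv} and \eqref{strip} give $\int\psi|f|^2\le o(1)+C\delta^2\ell\to0$. The other saddles are identical. At distance more than $\delta^{3/4}$ from the saddles, the set $\{h\le2\eta\}$ lies within $C\delta$ of $\Sigma$. Therefore
\begin{equation}\label{inner}
\int_{\{h\le2\eta\}}|f|^2\to0 .
\end{equation}

\emph{Step 2: integration along the orbits.} We work in one cell. Let $\chi$ be a real Lipschitz function which depends only on $h$ and vanishes for $h\le\eta$. Since $(B-i\xi)f=\nu\Delta f+g$,
\[
\frac{\rm d}{{\rm d}\alpha}\ip{\e^{-i\xi\alpha T}f\circ R_\alpha}{\chi f}=\ip{\nu\Delta f+g}{T\e^{i\xi\alpha T}\chi\,f\circ R_{-\alpha}} .
\]
Integrate by parts, and use Lemma \ref{l:R}, \eqref{cellT} and \eqref{small}. Uniformly in $\chi$ and in $\alpha\in[0,1]$, we get
\begin{equation}\label{return}
\big|\ip{\e^{-i\xi\alpha T}f\circ R_\alpha-f}{\chi f}\big|\le o(1)\,\sup\ \delta^2T\Big(\frac{|\chi|}h+\delta|\nabla\chi|\Big).
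\end{equation}
Below, $\zeta=\zeta(h)$ equals $0$ for $h\le\eta$, equals $1$ for $h\ge2\eta$, and is affine in between.

\emph{Step 3: eventually $|\xi|\le\delta^{1/10}$.} Suppose that $|\xi|>\delta^{1/10}$ along a subsequence. Fix a large $N$, and define
\[
q=\sin(\xi T),\qquad w=\sqrt{\frac{1-h+\delta^2}h},\qquad p=\min\Big\{\frac1N,\ \delta|\xi|w\Big\},\qquad E=\{|q|\le p\}.
\]

We first estimate the mass in $E$. Let $Q$ be a square of side $N\delta$ containing a point at distance at least $N^2\delta$ from $\Sigma$. On $Q$, the quantities $h$, $1-h$ and $\nabla H$ have relative variation $O(1/N)$. By \eqref{cellT}, $\xi T$ is monotone on $Q$ in one of the coordinate directions, with a derivative whose size is comparable to a constant $k_Q\gtrsim|\xi|\sup_Qw$. So $E$ meets each segment of $Q$ in that direction within $O(1+k_QN\delta)$ intervals of length $O(\sup_Qp/k_Q)$. Hence
\[
\frac{|E\cap Q|}{|Q|}\lesssim\Big(\frac1{k_QN\delta}+1\Big)\sup_Qp\lesssim\frac1N .
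\]
By \eqref{thin} and \eqref{strip}, $\int_E|f|^2\le C/N+o(1)$, with $C$ independent of $N$.

Outside $E$ we use the multiplier $\chi=\zeta q/\hat p^{\,2}$, where $\hat p=\max\{|q|,p\}$. It satisfies $q\chi\ge0$, and $q\chi=\zeta$ outside $E$. By \eqref{cellT},
\[
|\nabla\zeta|+\frac{|\nabla p|}p\lesssim\frac1h+\frac1\delta,\qquad|\nabla q|\lesssim\frac{|\xi|w}{\sqrt h}.
\]
The expression under the supremum in \eqref{return} is therefore at most a constant times
\[
\Upsilon=\delta^2T\Big(\frac1{\hat ph}+\frac{\delta|\xi|w}{\hat p^{\,2}\sqrt h}\Big),\qquad h\ge\eta .
\]
We check that $\Upsilon$ is bounded.
\begin{itemize}
\item If $p=1/N$, then $\Upsilon\lesssim N^2\delta^2T/h\lesssim N^2\delta^{1/4}\ell$.
\item If $p=\delta|\xi|w$ and $h\le1/2$, then $\Upsilon\lesssim\delta T/(|\xi|\sqrt h)\lesssim\delta^{1/40}\ell$.
\item If $p=\delta|\xi|w$ and $h\ge1/2$, then $\Upsilon\lesssim\delta^2/\hat p\lesssim1$. Indeed, $p\gtrsim\delta^2$ when $|\xi|T\ge1$, and $|q|\gtrsim\delta^{1/10}$ otherwise.
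\end{itemize}
Take $\alpha=1$ in \eqref{return}. The imaginary part gives $\int_{E^c}\zeta|f|^2\to0$. Summing over the cells and using \eqref{inner}, we obtain $1\le C/N+o(1)$. This is a contradiction for large $N$.

\emph{Step 4: conclusion.} Apply \eqref{return} with $\chi=\zeta$. By Step 3, $|\ip{f\circ R_\alpha-f}{\zeta f}|\lesssim\delta^{1/10}\ell$. Averaging in $\alpha$ gives $\int\zeta|f-P_0f|^2\lesssim\delta^{1/10}\ell$. Since $\Pi f-P_0f=\Pi(f-P_0f)$, the first bound of Lemma \ref{l:Pi} yields
\[
\int\zeta|f-\Pi f|^2\lesssim\delta^{1/10}\ell^2\to0 .
\]
The other two bounds imply $\sup_{h\le1/2}|a|^2\lesssim1+\|\nabla f\|\lesssim1/\delta$. Thus $\int_{\{h\le2\eta\}}|\Pi f|^2\lesssim\eta\ell/\delta\to0$. Together with \eqref{inner}, this completes the proof.
\end{proof}

\subsection{The global decay estimate}
For $d>0$, we measure the distance from regular first integrals by
\[
\cK_d(f)=\inf_{\phi\in\cV}\big(\|f-\phi\|^2+d^2\|\nabla\phi\|^2\big).
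\]
This is a quadratic form on $L^2$, and $\cK_d(f)\le\|f\|^2$.

\begin{lemma}\label{l:K}
For every $\beta>0$ there is $C_\beta$ such that, for $\nu,d\le1/C_\beta$, all $\xi\in\RR$ and all smooth $f$,
\[
\cK_d(f)\le\beta\|f\|^2+C_\beta d^2\|\nabla f\|^2+C_\beta\nu^{-1}\|(L-i\xi)f\|^2 .
\]
\end{lemma}

\begin{proof}
The function $\Pi f$ may jump across the separatrices, so we cut it off. Let $\ell_d=\ln(1/d)$, $h_*=d/\sqrt{\ell_d}$ and $\phi=\min\{1,h/h_*\}\Pi f\in\cV$. We have $\int_0^{h_*}T\dd h+d^2/h_*\lesssim h_*\ell_d$. By Lemma \ref{l:Pi}, the contribution of one cell to $\|\phi-\Pi f\|^2+d^2\|\nabla\phi\|^2$ is therefore at most a constant times
\[
h_*\ell_d\sup_{(0,h_*)}|a|^2+d^2\|\nabla f\|^2 .
\]
Fix $N\ge1$. For small $d$ we have $Nh_*\le\sqrt d$, so $T\gtrsim\ell_d$ on $(0,Nh_*)$. Hence
\[
\sup_{(0,h_*)}|a|^2\le\frac2{Nh_*}\int_0^{Nh_*}|a|^2+2Nh_*\int_0^{Nh_*}|a'|^2\lesssim\frac{\|\Pi f\|^2}{Nh_*\ell_d}+Nh_*\|\nabla f\|^2 .
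\]
It follows that
\[
\cK_d(f)\lesssim\|f-\Pi f\|^2+N^{-1}\|f\|^2+Nd^2\|\nabla f\|^2 .
\]
By Proposition \ref{p:res}, there is $c_N>0$ such that $\|f-\Pi f\|^2\le\|f\|^2/N$ whenever $\nu\le c_N$ and $\|(L-i\xi)f\|^2\le c_N\nu\|f\|^2$. In this case the lemma follows by choosing $N$ large. If the last inequality fails, it follows from $\cK_d(f)\le\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cell}]
Let $\rho_0\in L^2_\perp$ with $\|\rho_0\|=1$, and let $n\ge1$ be an integer. By \eqref{energy}, one of the times $t_0=2^jn\nu^{-1/2}$, $0\le j<n$, satisfies
\[
\nu\int_{t_0}^{2t_0}\|\nabla\rho^\nu\|^2\dd t\le\frac1n .
\]
Put $d=\sqrt{\nu t_0}$, which tends to zero with $\nu$ for fixed $n$. Every $\phi\in\cV$ is orthogonal to $\rho_0$. So, for $t\le2t_0$,
\[
|\ip{\rho^\nu(t)}\phi|\le\nu\int_0^t\|\nabla\rho^\nu\|\,\|\nabla\phi\|\dd s\le d\|\nabla\phi\| .
\]
Thus $\|\rho^\nu(t)\|^2\le\|\rho^\nu(t)-\phi\|+d\|\nabla\phi\|$, and consequently $\|\rho^\nu(t)\|^4\le2\cK_d(\rho^\nu(t))$.

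Fix a real $\chi\in C_c^\infty(1,2)$ with $\int\chi^2=1$. The smooth function $F(t)=\chi(t/t_0)\rho^\nu(t)$ solves $(\partial_t+L)F=t_0^{-1}\chi'(t/t_0)\rho^\nu$. Apply Lemma \ref{l:K} to its Fourier transform in time. By Plancherel's theorem, for small $\nu$,
\[
\frac12\|\rho^\nu(2t_0)\|^4\le\frac1{t_0}\int\cK_d(F)\dd t
\le\beta+CC_\beta\Big(\nu\int_{t_0}^{2t_0}\|\nabla\rho^\nu\|^2\dd t+\frac1{\nu t_0^2}\Big)\le\beta+\frac{2CC_\beta}n .
\]
Take $\beta=\kappa^4/4$, and then $n$ large. We obtain $\|\rho^\nu(2^nn\nu^{-1/2})\|\le\kappa$. Neither $n$ nor the smallness condition on $\nu$ depends on $\rho_0$.
\end{proof}

\appendix

\section{Slow modes of the cellular flow}\label{s:app}

The following fact is the reason why Theorem \ref{t:cell} is stated for the dissipation time.

\begin{proposition}
For the cellular flow, \eqref{ED} does not hold with any rate such that $\lambda(\nu)/\nu\to\infty$.
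\end{proposition}

\begin{proof}
Let $f_\nu\rightharpoonup f$ in $L^2$. The functions $(1+L^*/\nu)^{-1}f_\nu$ are bounded in $H^1$, and their limit points lie in $\cV$. Testing with elements of $\cV$, we see that they converge in $L^2$ to $(1-\bar\Delta)^{-1}P_0f$. Hence these compact resolvents converge in norm, and every eigenvalue $\mu$ of $-\bar\Delta$ is a limit of eigenvalues $\mu_\nu$ of $L^*/\nu$. Since $\cV$ is infinite dimensional, we can fix $\mu>2$.

Let $L^*w=\nu\mu_\nu w$ with $w\ne0$. Then $|\ip{\rho^\nu(t)}w|=\e^{-\nu t\operatorname{Re}\mu_\nu}|\ip{\rho_0}w|$. Suppose that \eqref{ED} holds, and take $\nu$ so small that $\lambda(\nu)>\nu\operatorname{Re}\mu_\nu$. Letting $t\to\infty$ gives $w\perp L^2_\perp$. In each cell we therefore have $w=F(H)$, with
\[
F''(H)|\nabla H|^2-2HF'(H)=-\mu_\nu F(H).
\]
On each streamline with $0<h<1$, the function $|\nabla H|^2$ takes the two distinct values $1-h^2$ and $2h(1-h)$. Hence $F''=0$, which forces $\mu_\nu\in\{0,2\}$. This contradicts $\mu_\nu\to\mu>2$.
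\end{proof}

\end{document}
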